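# Triangular- and square-lattice solitons of least action in a spin-orbit-coupled spin-2 condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice solitons of a quasi-two-dimensional spin-2 condensate with Rashba spin-orbit (SO) coupling have been found numerically, in a finite box and from initial states that already carry the lattice. We prove that such solitons exist in the unbounded plane, and that the Gross-Pitaevskii equation selects them with no symmetry imposed. In the cyclic phase, for $3\le c_2/c_1\le30$ and $c_2/c_1\neq20860/2207$, we find the exact attraction $c_0^*$ beyond which solitons of arbitrarily small action appear at the band edge. Just beyond $c_0^*$ and close to the band edge, every soliton of least action is a crystal of a single orientation under a Townes envelope, and the number of its cells can be made arbitrarily large. The crystal is triangular for $c_2/c_1<20860/2207$ and square above this value. The norm and the action are obtained asymptotically in closed form.

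## I. INTRODUCTION

Rashba SO coupling moves the minimum of the dispersion of a spinor Bose-Einstein condensate onto a circle in momentum space, and the interactions decide which points of the circle are occupied. Spin-1/2 and spin-1 gases choose a plane wave or a stripe [1]. For repulsive spin-2 gases in the cyclic phase, triangular and square lattices were identified in Refs. [2,3]. With attractive interactions, the same coupling supports two-dimensional solitons [4].

Kaur, Gautam and Adhikari [5] brought these two effects together. They obtained multi-ring, stripe, triangular-lattice and square-lattice solitons of a spin-2 condensate by imaginary-time propagation; see also Refs. [6,7]. Their lattice states were grown from plane-wave superpositions multiplied by a Gaussian, and were nearly degenerate with the other states. This leaves open whether lattice solitons exist in free space, and whether the equation ever prefers them.

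The rigorous results closest to these questions concern other states or other equations. Inui [8] constructed semi-vortices and small ground states for spin 1/2, without determining the shape of the ground states. For scalar equations with a sphere of dispersion minima, least-action solutions are known to break rotational symmetry [9,10]. Localized lattice patches of the Swift-Hohenberg equation have been established by computer-assisted proofs at particular parameter values [11].

Here we answer both questions affirmatively in a region of the cyclic phase. The region is one in which a plane wave and a stripe are self-repulsive while a lattice is weakly self-attractive, so that a soliton can bind at the band edge only by crystallizing. We compare solitons by their action at fixed chemical potential, as in Refs. [9,10]. We make no claim about dynamical stability. To our knowledge, this is the first proof that the least-action solitons of an SO-coupled condensate are crystals.

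Section II introduces the model and states two estimates for the interaction energy. Section III states and proves the theorem, and Sec. IV discusses its scope. The two estimates are proved in the Appendices.

## II. MEAN-FIELD MODEL

### A. Gross-Pitaevskii equation

We use the dimensionless model of Ref. [5] on the whole plane. A constant spin rotation turns the Rashba term into $\gamma\,\mathbf p\cdot\mathbf S$ and leaves the interaction unchanged. The energy of $\psi:\mathbb R^2\to\mathbb C^5$ is then
$$
E=\int\big[\psi^\dagger H_0\psi+\tfrac12W(\psi)\big],\qquad H_0=\tfrac12\mathbf p^2+\gamma\,\mathbf p\cdot\mathbf S,\qquad W=c_0\rho^2+c_1|\mathbf F|^2+c_2|\Theta|^2 .
$$
Here $\rho=\psi^\dagger\psi$, $\mathbf F=\psi^\dagger\mathbf S\psi$ and $\Theta=(2\psi_2\psi_{-2}-2\psi_1\psi_{-1}+\psi_0^2)/\sqrt5$. A *soliton* is a nonzero $H^1$ solution of
$$
H_0\psi+\tfrac12\,\partial W/\partial\psi^*=\mu\psi. \tag{1}
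$$
We leave the norm $\mathcal N=\int\rho$ free. A soliton of norm $\mathcal N$ gives a unit-norm solution with couplings $\mathcal Nc_0,\mathcal Nc_1,\mathcal Nc_2$.

The map $\psi(\mathbf r)\to\ell\psi(\ell\mathbf r)$ sends $(\gamma,\mu)$ to $(\ell\gamma,\ell^2\mu)$ and preserves the norm and the couplings. Hence $\gamma$ only fixes the unit of length. In particular, the changes of ground state with $\gamma$ reported in Ref. [5] cannot occur in the unbounded plane. We set $2\gamma=1$, so that the band edge lies at $-1/2$, and write $\mu=-(1+\kappa^2)/2$ with $0<\kappa\le1$.

Solitons are the nonzero critical points of the action
$$
\mathcal S=E-\mu\mathcal N=\tfrac12\Big(A+\int W\Big),\qquad A[\psi]=\int\psi^\dagger(2H_0+1+\kappa^2)\psi .
$$
A *least-action soliton* minimizes $\mathcal S$ among all solitons with the same $\mu$ and the same couplings.

### B. Single-particle states

For $\mathbf k=|\mathbf k|\,\omega(\varphi)$, with $\omega(\varphi)=(\cos\varphi,\sin\varphi)$, the spinor of the lowest band is
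$$
\zeta(\varphi)=\tfrac14\big(e^{-2i\varphi},-2e^{-i\varphi},\sqrt6,-2e^{i\varphi},e^{2i\varphi}\big)^T .
$$
The symbol of $A$ equals $(|\mathbf k|-1)^2+\kappa^2$ on this band and is at least $(1+|\mathbf k|^2)/2$ on the other four. We write $\zeta(D)$ for the Fourier multiplier with symbol $\zeta$.

The two relevant lattices are
$$
\Phi_n=\sum_{s=0}^{n-1}b_s\,\zeta(2\pi s/n)\,e^{i\omega(2\pi s/n)\cdot\mathbf r},\qquad
b=\frac{(1,1,1)}{\sqrt3}\ \ (n=3),\qquad b=\frac{(1,i,1,i)}2\ \ (n=4).
$$
The spatial means of $W(\Phi_3)$ and $W(\Phi_4)$, computed in Appendix A, are
$$
g_3=\frac{1925c_0+140c_1+162c_2}{1920},\qquad g_4=c_0+\frac{60c_1+c_2}{80}.
$$
The function $g=\min(g_3,g_4)$ increases with $c_0$ and vanishes at
$$
c_0^*=-\min\Big\{\frac{140c_1+162c_2}{1925},\ \frac{60c_1+c_2}{80}\Big\}. \tag{2}
$$
The two entries coincide when $c_2/c_1=r_*=20860/2207\approx9.45$.

Throughout, $c_1,c_2>0$ are fixed with $3\le c_2/c_1\le30$ and $c_2/c_1\ne r_*$. We put $n=3$ if $c_2/c_1<r_*$ and $n=4$ otherwise, so that $g=g_n$ near $c_0^*$. The letters $c$ and $C$ denote positive constants that are uniform for $c_0$ near $c_0^*$ and for $0<\kappa\le1$.

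### C. Interaction energy near the band edge

Take finitely many distinct directions $\omega_j=\omega(\varphi_j)$, forming a set closed under reversal, and write $\omega_{\bar j}=-\omega_j$. For amplitudes $b_j$, let $\mathcal W(b)$ be the spatial mean of $W\big(\sum_jb_j\zeta(\varphi_j)e^{i\omega_j\cdot\mathbf r}\big)$. Put
$$
w_j=|b_j|^2,\qquad m_l=\sum_je^{il\varphi_j}w_j,\qquad \varrho=m_0,\qquad \Sigma=\sum_jb_jb_{\bar j},\qquad x_{jj'}=\omega_j\cdot\omega_{j'} .
$$
The deviation from the lattice is measured by
$$
\mathcal D=|m_1|^2+|m_2|^2+|\Sigma|^2+
\begin{cases}\sum_j\sum_{j'\ne j}(1+2x_{jj'})^2w_jw_{j'},&n=3,\\[2pt] \sum_j\sum_{j'\ne j,\bar j}x_{jj'}^2w_jw_{j'},&n=4.\end{cases}
$$

**Lemma 1.** *For $c_0$ near $c_0^*$ one has $\mathcal W\ge g\varrho^2+c\,\mathcal D$, with $c$ independent of the directions and of their number.*

The next lemma makes this inequality applicable to an arbitrary localized state.

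**Lemma 2.** *For every large even $M$ there is a constant $C_M\ge1$ with the following property. Given $\psi\in H^1$, there are directions $\varphi_j=\varphi_0+2\pi j/M$, $j\in\mathbb Z_M$, and scalar functions $u_j$ with $\hat u_j=\chi_j\zeta^\dagger\hat\psi$. The cutoffs $0\le\chi_j\le1$ have disjoint supports, contained in $\{|\mathbf k-\omega_j|\le5/M,\ ||\mathbf k|-1|\le1/M\}$. With $\varrho$ and $\mathcal W$ evaluated at $b_j=u_j(\mathbf r)$, the following hold.*

*(i) $\int u_{j_1}^*u_{j_2}^*u_{j_3}u_{j_4}=0$ unless $\{j_1,j_2\}=\{j_3,j_4\}$, or $j_2=\bar j_1$ and $j_4=\bar j_3$.*

*(ii) $\big|\int W(\psi)-\int\mathcal W\big|\le CM^{-1}\int\varrho^2+C_MA[\psi]^2$.*

*(iii) With $v_j=(\Delta+1)u_j$,*
$$
\omega_j\cdot\nabla|u_j|^2=\operatorname{Im}(u_j^*v_j)-\nabla\cdot\mathbf e_j,\qquad \Big\|\sum_j|\mathbf e_j|\Big\|_2\le CM^{-1}\|\varrho\|_2 .
$$

## III. ANALYTIC RESULTS

Let $Q$ be the Townes profile, that is, the positive radial decaying solution of $\Delta Q-Q+Q^3=0$. Its norm is $N_T=\int Q^2\approx11.70$.

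**Theorem.**

*(a) A least-action soliton exists for every $c_0<0$ and every $0<\kappa\le1$.*

*(b) If $c_0>c_0^*$, the actions of all solitons are bounded below by a positive constant independent of $\kappa$. If $c_0<c_0^*$, the least action is $O(\kappa^2)$ as $\kappa\to0$.*

*(c) There is a positive function $\kappa_0(g)$ with the following property. Take any sequence of least-action solitons $\psi$ with $c_0\uparrow c_0^*$ and $0<\kappa\le\kappa_0(g)$. Then*
$$
\mathcal N=\frac{N_T}{4|g|}\,[1+o(1)],\qquad \mathcal S=\frac{N_T\kappa^2}{8|g|}\,[1+o(1)]. \tag{3}
$$
*Moreover, each $\psi$ has a center $\mathbf r_0$, angles $\theta_s=\theta+2\pi s/n$ and scalar envelopes $f_0,\dots,f_{n-1}$ such that*
$$
\Big\|\psi-\sum_{s=0}^{n-1}f_s\,\zeta(\theta_s)e^{i\omega(\theta_s)\cdot\mathbf r}\Big\|_2=o(\mathcal N^{1/2}),\qquad \|\nabla f_s\|_2=o(\mathcal N^{1/2}), \tag{4}
$$
$$
\Big\|\,|f_s|-\frac{\kappa}{\sqrt{2n|g|}}\,Q\big(\sqrt2\,\kappa|\mathbf r-\mathbf r_0|\big)\Big\|_2=o(\mathcal N^{1/2}). \tag{5}
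$$
*For $n=4$ one also has $\|f_0f_2+f_1f_3\|_1=o(\mathcal N)$.*

By (4) and (5), the envelopes vary slowly on the lattice scale and have equal moduli. For $n=3$, their three phases amount to a global phase and a translation. For $n=4$, the last relation reduces four phases to the same three parameters. The soliton is therefore locally a translate of the rotated lattice $\Phi_n$, with one orientation throughout, and it contains of order $\kappa^{-2}$ cells.

### A. Existence and binding threshold

Define
$$
\Lambda=\sup_{\psi\ne0}\frac{-\int W(\psi)}{A[\psi]^2}.
$$
This is finite because $A$ is equivalent to the squared $H^1$ norm. It is positive for $c_0<0$, because the spinor $(1,0,0,\sqrt2,0)^T$ has $\mathbf F=0$ and $\Theta=0$.

Take a maximizing sequence with $A=1$. It does not tend to zero in $L^4$. By Lions' lemma [12], a translated subsequence converges weakly and almost everywhere to some $\psi\neq0$. Put $t=A[\psi]\in(0,1]$. The Brezis-Lieb lemma [13] splits $\int W$, up to $o(1)$, into the contributions of $\psi$ and of the remainder. This gives $\Lambda\le\Lambda[t^2+(1-t)^2]$. Hence $t=1$, the convergence is strong, and $\psi$ is a maximizer.

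A maximizer scaled to $A=1/(2\Lambda)$ solves (1). Conversely, every soliton obeys $A=-2\int W$, so that
$$
\mathcal S=A/4\ge1/(8\Lambda).
$$
The least-action solitons are thus exactly the maximizers with $A=1/(2\Lambda)$. This proves (a).

For $c_0$ slightly above $c_0^*$ we have $g>0$. For a fixed large $M$, Lemmas 1 and 2(ii) give
$$
\int W\ge(g-C/M)\int\varrho^2-C_MA^2\ge-C_MA^2 .
$$
The resulting bound persists for larger $c_0$, since $W$ increases with $c_0$. Every soliton therefore has $\mathcal S\ge1/(8C_M)$, which is the first half of (b).

For the second half we need the scalar functional $J[R]=\int(\frac12|\nabla R|^2+R^2)$. The sharp Gagliardo-Nirenberg inequality states that $\int R^4\le2N_T^{-1}\|\nabla R\|_2^2\|R\|_2^2$. For $R\geq0$, equality holds only for translated and dilated multiples of $Q$ [14,15]. Consequently
$$
\int R^4\le J[R]^2/N_T. \tag{6}
$$
The nonnegative optimizers with $J=1$ are the translates of $R_*(\mathbf y)=N_T^{-1/2}Q(\sqrt2|\mathbf y|)$, and $\int R_*^2=1/2$. By the compactness argument above, nonnegative optimizing sequences with $J\to1$ converge to $R_*$ in $H^1$ up to translations.

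Now take a real $R$ with $\hat R\in C_c^\infty$. With the amplitudes and directions of $\Phi_n$, set
$$
\hat\psi(\mathbf k)=\zeta(\varphi)\sum_sb_s\,\kappa^{-1}\hat R\big((\mathbf k-\omega_s)/\kappa\big).
$$
By the Hausdorff-Young inequality, $\psi$ differs from $\kappa R(\kappa\mathbf r)\Phi_n$ by $O(\kappa^{3/2})$ in $L^4$. Since $\sum_s|b_s|^2\omega_s\otimes\omega_s=I/2$, we find
$$
A=\kappa^2\big(J[R]+O(\kappa)\big),\qquad \int W=\kappa^2\Big(g_n\int R^4+O(\kappa)\Big).
$$
This holds for both lattices and for any couplings. If $g<0$, it gives $\Lambda\ge c(g)\kappa^{-2}$ for small $\kappa$, which completes (b). Such $R$ are dense in $H^1$, so we also obtain
$$
\liminf\ \kappa^2\Lambda/|g|\ge1/N_T\qquad\text{whenever } g\uparrow0 \text{ and } \kappa/|g|\to0. \tag{7}
$$

### B. Townes envelope

We turn to (c). It suffices to prove the assertions along a subsequence of any given sequence. Let $M$ be the least even integer with $M\ge g^{-2}$, and set $\kappa_0=1/(MC_M)$. Then $\kappa\le g^2$, so (7) applies.

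Multiply the soliton by a constant so that $A[\psi]=\kappa^2$, and apply Lemma 2. In the slow variable $\mathbf y=\kappa\mathbf r$, write
$$
u_j=\kappa U_j(\mathbf y),\qquad v_j=\kappa^2V_j(\mathbf y),\qquad V^2=\sum_j|V_j|^2 .
$$
From now on $w_j$, $\varrho$, $m_l$, $\Sigma$ and $\mathcal D$ are evaluated at $b_j=U_j(\mathbf y)$. Statements (i) and (iii) of Lemma 2 keep their form in these variables.

Put $\psi_{\rm sec}=\zeta(D)\sum_ju_j$. On the supports of the cutoffs, $(1-|\mathbf k|^2)^2\le(2+M^{-1})^2(|\mathbf k|-1)^2$. Hence
$$
\int\varrho+(2+M^{-1})^{-2}\int V^2\le\kappa^{-2}A[\psi_{\rm sec}]\le1. \tag{8}
$$
Since $\int W(\psi)=-\Lambda\kappa^4$, Lemmas 1 and 2(ii) give
$$
\kappa^2\Lambda+c\int\mathcal D\le|g|\int\varrho^2+Cg^2\Big(1+\int\varrho^2\Big). \tag{9}
$$

*Bounds from transport.* Multiply (iii) by $e^{il\varphi_j}$ and sum over $j$. With $\partial_\pm=\partial_1\pm i\partial_2$, the result is
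$$
\partial_+m_{l-1}+\partial_-m_{l+1}=h_l+\nabla\cdot\mathbf d_l,\qquad \|h_l\|_{4/3}\le C\|\varrho\|_2^{1/2},\qquad\|\mathbf d_l\|_2\le \frac CM\|\varrho\|_2 . \tag{10}
$$
The bound on $h_l$ follows from $|h_l|\le2\varrho^{1/2}V$ and (8). The constants do not depend on $l$.

Let $m_l^{>\Omega}$ be the part of $m_l$ with wave numbers $|\mathbf k|>\Omega$. Take the Fourier transform of (10), with $l+1$ in place of $l$, and divide by $|\mathbf k|$. We have $\|\hat h_{l+1}\|_4\le C\|h_{l+1}\|_{4/3}$, and the $L^4$ norm of $|\mathbf k|^{-1}$ on $|\mathbf k|>\Omega$ is $C\Omega^{-1/2}$. Therefore
$$
\|m_l^{>\Omega}\|_2\le\|m_{l+2}\|_2+CM^{-1}\|\varrho\|_2+C\Omega^{-1/2}\|\varrho\|_2^{1/2}. \tag{11}
$$
The part of $\varrho$ with $|\mathbf k|\le1$ has $L^2$ norm at most $C\int\varrho\le C$. Thus (11) with $l=0$ and $\Omega=1$ gives $\int\varrho^2\le C(1+\int\mathcal D)$. Inserting this into (9) and using (7), we obtain
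$$
\int\mathcal D\to0,\qquad \|\varrho\|_2\le C,\qquad \liminf\int\varrho^2\ge1/N_T. \tag{12}
$$

*Reduction to the scalar inequality.* Fix a smooth compactly supported mollifier $\phi\ge0$ and put $\bar\varrho=\phi*\varrho$. For any unit vector $\mathbf n$,
$$
\sum_j(\mathbf n\cdot\omega_j)\,\omega_j\,w_j=\tfrac12\varrho\,\mathbf n+O(|m_2|).
$$
Multiply (iii) by $\mathbf n\cdot\omega_j$, sum over $j$, and convolve with $\phi$. The terms containing $m_2$ or $\mathbf e_j$ tend to zero in $L^2$, so they tend to zero uniformly after convolution. The Cauchy-Schwarz inequality then gives, uniformly in $\mathbf y$,
$$
|\nabla\bar\varrho|\le(\phi*V^2)^{1/2}\,\big(2\bar\varrho+o(1)\big)^{1/2}+o(1).
$$
Fix $t>0$ and let $R=(\bar\varrho^{1/2}-t)_+$. The set $\{\bar\varrho>t^2\}$ has area at most $t^{-2}$. Hence
$$
\tfrac12\int|\nabla R|^2\le\tfrac14\int V^2+o(1),\qquad \int R^2\le\int\varrho. \tag{13}
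$$
Also $0\le\bar\varrho-R^2\le2t\bar\varrho^{1/2}$, so $\|\bar\varrho-R^2\|_2\le2t$. By (11) and (12), $\limsup\|\bar\varrho-\varrho\|_2$ tends to zero with the width of $\phi$.

Now let $t$ and this width tend to zero sufficiently slowly along the sequence. Then (13) still holds, and $\|R^2-\varrho\|_2\to0$. By (8), (12) and (13),
$$
\limsup J[R]\le1,\qquad \liminf\int R^4\ge1/N_T .
$$
So $R$ is an optimizing sequence for (6). After translations, $R\to R_*$ in $H^1$, and therefore $\varrho\to R_*^2$ in $L^2$.

It follows that (8) and (13) are asymptotically equalities. In particular $\int\varrho\to1/2$, and Scheffé's lemma gives $\varrho\to R_*^2$ in $L^1$ as well. Since $(1-\chi)^2\le1-\chi^2$ for $\chi=\sum_j\chi_j$,
$$
\|\psi-\psi_{\rm sec}\|_2^2\le\kappa^{-2}A[\psi-\psi_{\rm sec}]\le1-\kappa^{-2}A[\psi_{\rm sec}]\to0. \tag{14}
$$
Thus $\|\psi\|_2^2\to1/2$. Equations (7) and (9) now give $\kappa^2\Lambda/|g|\to1/N_T$. The original soliton is $\psi$ multiplied by
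$$
(2\kappa^2\Lambda)^{-1/2}=\big(N_T/(2|g|)\big)^{1/2}[1+o(1)], \tag{15}
$$
and this proves (3).

### C. Lattice order

*A single orientation.* With $x=\cos\vartheta$ we have
$$
1-\cos3\vartheta=(1-x)(1+2x)^2,\qquad 1-\cos4\vartheta=8x^2(1-x^2).
$$
Hence $\varrho^2-|m_n|^2\le8\mathcal D$. Write $m_n=z|m_n|$ with $|z|=1$. By the Cauchy-Schwarz inequality,
$$
|m_{l+n}-zm_l|^2\le\varrho\sum_jw_j|e^{in\varphi_j}-z|^2=2\varrho(\varrho-|m_n|)\le16\mathcal D .
$$
By (12) and induction, for each fixed integer $p\ge1$ the following limits hold in $L^2$:
$$
m_{pn}-z^p\varrho\to0,\qquad m_{pn\pm1}\to0,\qquad m_{pn\pm2}\to0 . \tag{16}
$$

By (11) and (16), the Fourier tails of $m_n$ are uniformly small in the limit. Its spatial tails are uniformly small because $|m_n|\le\varrho$. So $m_n$ is precompact in $L^2$. Since $R_*>0$, along a subsequence $z$ converges almost everywhere to a function $z_\infty$ of modulus one, and $m_{pn}\to z_\infty^pR_*^2$ in $L^2$.

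Passing to the limit in (10) with $l=pn\pm1$ gives
$$
\|\nabla(z_\infty^pR_*^2)\|_{4/3}\le C\qquad\text{for all }p\geq1 .
$$
The case $p=1$ shows that $z_\infty\in W^{1,4/3}_{\rm loc}$. The chain rule then gives
$$
p\,\|R_*^2\nabla z_\infty\|_{4/3}\le C+\|\nabla R_*^2\|_{4/3}.
$$
Letting $p\to\infty$, we conclude that $z_\infty$ is a constant, say $e^{in\theta}$.

*Equal Bragg peaks.* We now know that
$$
\sum_jw_j\,|e^{in\varphi_j}-e^{in\theta}|^2=2\big(\varrho-\operatorname{Re}\,e^{-in\theta}m_n\big)\to0
$$
in $L^2$. The sum is at most $4\varrho$, so it also tends to zero in $L^1$.

Let $I_s$ be the set of $j$ for which $\varphi_j$ lies within $\eta$ of $\theta_s$, where $\eta\to0$ sufficiently slowly. The sum of $w_j$ over all remaining indices then tends to zero in $L^1$ and $L^2$. For $\varrho_s=\sum_{j\in I_s}w_j$ we therefore have $m_l=\sum_se^{il\theta_s}\varrho_s+o(1)$ in $L^2$.

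The moments $m_1,\dots,m_{n-1}$ tend to zero by (12) and (16). Discrete Fourier inversion gives $\varrho_s\to R_*^2/n$ in $L^2$, and hence in $L^1$, since $\varrho_s\le\varrho$.

Put $Y_s=\sum_{j\in I_s}U_j$. Lemma 2(i) gives
$$
\big\||Y_s|^2-\varrho_s\big\|_2^2=\sum_{j\ne j'\in I_s}\int w_jw_{j'}\le C\int\mathcal D\to0 .
$$
Also $\int|Y_s|^2=\int\varrho_s$. By Scheffé's lemma $|Y_s|^2\to R_*^2/n$ in $L^1$, and so $|Y_s|\to R_*/\sqrt n$ in $L^2$.

For $n=4$, reversal maps $I_s$ onto $I_{s+2}$, and in the same way
$$
\Big\|Y_sY_{s+2}-\sum_{j\in I_s}U_jU_{\bar j}\Big\|_2^2=\sum_{j\ne j'\in I_s}\int w_jw_{\bar j'}\le C\int\mathcal D\to0 .
$$
Thus $Y_0Y_2+Y_1Y_3=\Sigma/2+o(1)\to0$ in $L^2$. The convergence also holds in $L^1$, because the left side is dominated by $\sum_s|Y_s|^2$, which converges in $L^1$.

Finally, set $f_s(\mathbf r)=\kappa\,e^{-i\omega(\theta_s)\cdot\mathbf r}\,Y_s(\kappa\mathbf r)$. Its Fourier transform is supported in $|\mathbf k|\le\eta+5/M$. Hence $\|\nabla f_s\|_2\to0$, and replacing $\zeta(D)$ by $\zeta(\theta_s)$ on the $s$th group costs $o(1)$ in $L^2$. Using (14) and multiplying by the factor (15), we obtain (4), (5) and the phase relation. ∎

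## IV. SUMMARY AND CONCLUSION

We have proved that lattice solitons of the Rashba-coupled spin-2 condensate exist in free space for every SO-coupling strength. Close to the threshold (2) and to the band edge, they have strictly lower action than any multi-ring or stripe soliton. Indeed, their momentum distribution concentrates in three or four equal peaks, whereas a multi-ring state has an isotropic distribution and a stripe has two peaks. Their envelope is the Townes profile, in place of the Gaussian approximation of Ref. [5].

The two crystals differ in character. The triangular lattice modulates the total density:
$$
|\Phi_3|^2=1+\tfrac1{24}\sum_{s<s'}\cos[(\omega_s-\omega_{s'})\cdot\mathbf r].
$$
The square lattice has uniform total density, while its $m_f=0$ component has density $\frac38(\cos^2r_1+\cos^2r_2)$. Its relative phases differ from those of the square ansatz of Ref. [5]. The ratio $c_2/c_1=10$ used there for the cyclic phase lies in our square window, just above $r_*$.

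The result has the following limits.

- It covers only the stated part of the cyclic phase. The function $\kappa_0$ produced by the proof is a high power of $|g|$, which we have not tried to optimize.
- The orientation of the lattice is global, but a slow variation of its offset across the soliton is not excluded.
- By (3), $\mathcal N|c_0|$ exceeds the collapse value $N_T/2$. These solitons therefore do not minimize the energy at fixed norm, and their dynamical stability is not decided here.

## APPENDIX A: PROOF OF LEMMA 1

Put $a=-c_0$, $\alpha=4c_1$ and $\beta=c_2/5$. For $\zeta=\zeta(\varphi)$ and $\zeta'=\zeta(\varphi')$, let $\vartheta=\varphi'-\varphi$ and $\bar\varphi=(\varphi+\varphi')/2$. Direct calculation gives
$$
\zeta^\dagger\zeta'=\cos^4\tfrac\vartheta2,\qquad
\zeta^\dagger\mathbf S\zeta'=-2\cos^3\tfrac\vartheta2\,\big(\cos\bar\varphi,\ \sin\bar\varphi,\ i\sin\tfrac\vartheta2\big),\qquad
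\Theta(\zeta,\zeta')=\tfrac1{\sqrt5}\sin^4\tfrac\vartheta2 ,
$$
where $\Theta(\cdot,\cdot)$ is the symmetric bilinear form associated with $\Theta$.

Only the quadruples listed in Lemma 2(i) contribute to the spatial mean. Let $B_j=b_jb_{\bar j}$. Let $\sum'$ run over ordered pairs of distinct axes, each axis being represented by one of its two directions. Then
$$
\mathcal W=(\alpha-a)\sum_jw_j^2+\sum_{j\ne j'}K(x_{jj'})w_jw_{j'}+4{\sum}'L(x_{jj'})B_j^*B_{j'} .
$$
Here $K$ is the sum of the direct and exchange terms, and $L$ describes scattering between opposite pairs:
$$
\begin{aligned}
16K(x)&=-a\,[16+(1+x)^4]+\alpha\,(3+24x+6x^2-x^4)+2\beta(1-x)^4,\\
16L(x)&=-a\,(1+6x^2+x^4)-\alpha\,(3+6x^2-x^4)+16\beta .
\end{aligned}
$$
For the two lattices this yields the values quoted in Sec. II B:
$$
g_3=\tfrac13(\alpha-a)+\tfrac23K(-\tfrac12)=\frac{7\alpha+162\beta-385a}{384},
$$
$$
g_4=\tfrac14[\alpha-a+K(-1)]+\tfrac12[K(0)-L(0)]=\frac{3\alpha+\beta}{16}-a .
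$$

We subtract a low-degree polynomial from $K$, following the idea of the linear-programming bounds for points on a sphere [16]. Define
$$
p_2=\frac{54\beta-31a-5\alpha}{96}-\frac g3,\qquad p_1=\alpha-a-g-p_2,\qquad \lambda=\beta-a-g-p_2,
$$
$$
\tilde K(x)=K(x)-g-p_1x-p_2(2x^2-1).
$$
Then $\tilde K(-1)=2\lambda$ and $\tilde K(1)=\alpha-a$, and we have the identity
$$
\mathcal W=g\varrho^2+p_1|m_1|^2+p_2|m_2|^2+\lambda|\Sigma|^2+{\sum}'\Big[T_{jj'}+4\big(L(x_{jj'})-\lambda\big)\operatorname{Re}B_j^*B_{j'}\Big], \tag{A1}
$$
where
$$
T_{jj'}=\tilde K(x_{jj'})(w_jw_{j'}+w_{\bar j}w_{\bar j'})+\tilde K(-x_{jj'})(w_jw_{\bar j'}+w_{\bar j}w_{j'}).
$$

The choice of $p_2$ makes $\tilde K'(-\frac12)=0$. Therefore
$$
\tilde K(x)=\tfrac32(g_3-g)+(1+2x)^2P(x),
$$
with a polynomial $P$ of degree at most two that satisfies
$$
9P(1)=\alpha-a-\tfrac32(g_3-g),\qquad P(-1)=2\lambda-\tfrac32(g_3-g),\qquad P'(1)=-\frac{5a+\alpha+6\beta}{64}<0 .
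$$
Such a polynomial is concave or decreasing on $[-1,1]$, so its minimum there is attained at an endpoint.

Let $\tilde K_e$ be the even part of $\tilde K$, and put $G_\pm=\tilde K_e\pm(L-\lambda)$. Expansion gives, for $|x|\le1$,
$$
\begin{aligned}
G_+&=\tfrac18(\beta-a)(1+6x^2+x^4)+2p_2(1-x^2),\\
G_-&=2(g_4-g)+\big[\tfrac34(\alpha+\beta)-2p_2\big]x^2+\tfrac18(\beta-\alpha)x^4\ \ge\ 2(g_4-g)+qx^2,
\end{aligned}
$$
where $q=\frac58\alpha+\frac34\beta-2p_2$.

The following table gives the relevant quantities at $c_0=c_0^*$, in units of $\beta$. Decimals are rounded values of the rational numbers defined above.

| $c_2/c_1$ | $\alpha$ | $a$ | $p_1$ | $p_2$ | $\lambda$ | $9P(1)$ | $P(-1)$ | $q$ |
|---|---|---|---|---|---|---|---|---|
| $30$ | $2/3$ | $3/16$ | 0.012 | 0.467 | 0.345 | 0.110 | 0.321 | 0.232 |
| $r_*$ | $2207/1043$ | $479/1043$ | 1.353 | 0.304 | 0.237 | 1.657 | 0.474 | 1.465 |
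| $3$ | $20/3$ | $626/1155$ | 6.084 | 0.040 | 0.418 | 6.125 | 0.835 | 4.836 |

Between consecutive rows, every quantity in the table from $a$ onward is affine in $\alpha$. Hence $p_1$, $p_2$, $\lambda$, $q$, $\beta-a$ and $\min_{[-1,1]}P$ are positive throughout the window. By continuity they remain positive for $c_0$ near $c_0^*$. The plane-wave and stripe couplings, $\alpha-a$ and $\beta-a$, are also positive there.

In particular $\tilde K\ge0$ and $G_+\ge c$. The arithmetic-geometric mean inequality gives $T_{jj'}\ge4\tilde K_e|B_jB_{j'}|$. Moreover $|L-\lambda|=\tilde K_e-\min G_\pm$. Each square bracket in (A1) is therefore at least
$$
T_{jj'}\,\frac{\min G_\pm}{\tilde K_e}\ \ge\ c\,T_{jj'}\min G_\pm .
$$

For $n=4$ we have $g=g_4<g_3$. Then $\tilde K\ge c$ and $\min G_\pm\ge cx^2$, and the lemma follows.

For $n=3$ we have $g=g_3<g_4$. Then $\tilde K\ge c(1+2x)^2$ and $\min G_\pm\ge c$. To recover the terms of $\mathcal D$ with $j'=\bar j$, replace $\lambda$ by $\lambda-\epsilon$ in (A1), with a small fixed $\epsilon>0$. The identity then acquires the extra term $2\epsilon\sum_jw_jw_{\bar j}$, while $\lambda-\epsilon$ and the modified $G_\pm$ stay positive. This proves the lemma. ∎

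## APPENDIX B: PROOF OF LEMMA 2

Fix a smooth function $0\le\sigma\le1$ that equals $1$ on $[-\frac14,\frac14]$ and is supported in $[-\frac12,\frac12]$. Put $\tau=2\pi M^{-8}$ and $\delta=\tau^4$, and define $u$ by
$$
\hat u=\sigma\big((|\mathbf k|-1)/\delta\big)\,\zeta^\dagger\hat\psi .
$$
On the discarded part of $\psi$, the symbol of $A$ is at least $c\delta^2(1+|\mathbf k|^2)$. The Sobolev inequality gives
$$
\|\psi-\zeta(D)u\|_4\le C\delta^{-1}A^{1/2}. \tag{B1}
$$

*Opening gaps.* For $\nu\in\mathbb Z_{M^8}$, let $\Pi_\nu$ be the multiplier $\sigma((\varphi-\nu\tau)/\tau)\,\sigma((|\mathbf k|-1)/\tau)$. Its radial factor equals $1$ on the support of $\hat u$. These multipliers have essentially disjoint supports, and their kernels have uniformly bounded $L^1$ norms. Interpolation between $L^2$ and $L^\infty$ gives
$$
\sum_\nu\|\Pi_\nu u\|_4^4\le C\|u\|_4^4 .
$$
Some residue class of $\nu$ modulo $M^7$ carries at most a fraction $M^{-7}$ of this sum. Let $u_{\rm gap}$ be the sum of the $M$ functions $\Pi_\nu u$ in that class. By Hölder's inequality,
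$$
\|u_{\rm gap}\|_4\le M^{3/4}(CM^{-7})^{1/4}\|u\|_4\le CM^{-1}\|u\|_4. \tag{B2}
$$
The Fourier transform of $u-u_{\rm gap}$ is supported in $M$ equal sectors, separated by angular gaps of width $\tau/2$. Since $M$ is even, this family is symmetric under reversal. Let $\varphi_j$ be the central angles of the sectors and $u_j$ the corresponding pieces.

*Proof of (i).* This is a form of the Fefferman-Córdoba biorthogonality argument [17]. Suppose that $\mathbf k_1+\mathbf k_2=\mathbf k_3+\mathbf k_4$, with all four vectors in the sectors. Regard their directions as complex numbers $z_1,\dots,z_4$ of modulus one, and put $Z=z_1+z_2$ and $Z'=z_3+z_4$. Then $|Z-Z'|\le4\delta$.

From $Z=z_1z_2Z^*$ and $Z'=z_3z_4Z'^*$ we get $|Z|\,|z_1z_2-z_3z_4|\le8\delta$. Also
$$
(z_1-z_3)(z_1-z_4)=z_1(Z-Z')+z_3z_4-z_1z_2 .
$$
Therefore
$$
|z_1+z_2|\,|z_1-z_3|\,|z_1-z_4|\le16\delta .
$$
One of the three factors is at most $(16\delta)^{1/3}$. Its partner, namely $|z_3+z_4|$, $|z_2-z_4|$ or $|z_2-z_3|$ respectively, exceeds it by at most $4\delta$. For large $M$ both are smaller than the chord across a gap, and (i) follows.

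The argument applies to any functions $F_j$ with Fourier supports in the same sectors. It yields
$$
\Big\|\sum_jF_j\Big\|_4^4\le3\int\Big(\sum_j|F_j|^2\Big)^2. \tag{B3}
$$
Put $X=\|\varrho\|_2^{1/2}$. By (B2) and (B3), for large $M$ we have $\|u\|_4\le CX$ and $\|u_{\rm gap}\|_4\le CX/M$.

*Proof of (ii) and (iii).* Let $\Xi(\mathbf k)$ be a fixed function that is smooth near the unit circle. Cut off $\Xi(\mathbf k)-\Xi(\omega_j)$ smoothly to a disc of radius $10/M$ about $\omega_j$. The kernel of the resulting multiplier is bounded by $CM^{-3}(1+|\mathbf r|/M)^{-3}$, uniformly in $j$. Minkowski's inequality then gives
$$
\Big\|\Big(\sum_j\big|[\Xi(D)-\Xi(\omega_j)]u_j\big|^2\Big)^{1/2}\Big\|_4\le CX/M. \tag{B4}
$$

Take $\Xi=\zeta$ and set $\psi'=\sum_j\zeta(\varphi_j)u_j$. The multiplier $\zeta(D)$, restricted to a fixed annulus about the unit circle, is bounded on $L^4$. So (B1)–(B4) imply
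$$
\|\psi'\|_4\le CX,\qquad\|\psi-\psi'\|_4\le CM^{-1}\big(X+M\delta^{-1}A^{1/2}\big).
$$
By (i), $\int W(\psi')=\int\mathcal W$ exactly. Since $W$ is a quartic form, Hölder's inequality gives
$$
\Big|\int W(\psi)-\int\mathcal W\Big|\le CM^{-1}\big(X^4+M^4\delta^{-4}A^2\big),
$$
which is (ii).

For (iii), put $\mathbf e_j=\operatorname{Im}[u_j^*(\nabla-i\omega_j)u_j]$. The identity follows from $\nabla\cdot\operatorname{Im}(u_j^*\nabla u_j)=\operatorname{Im}(u_j^*v_j)$. The bound follows from the Cauchy-Schwarz inequality and (B4) with $\Xi(\mathbf k)=\mathbf k$. ∎
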